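# Exact blue shift of internal magneto-exciton transitions at fractional Landau level filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The far-infrared response of a bright magneto-exciton in a spin-polarized two-dimensional electron liquid of opposite spin is analyzed in the high-field limit at every filling factor $0<\nu\le1$. The centroid of the band induced by the mobile hole is obtained exactly. It lies above the $1s\to2p^+$ line of the isolated exciton by $(1.0005\,\nu+\kappa)/(\pi+\nu)$ in Coulomb units, where $\kappa$ is linear in the pair correlations of the liquid. We prove that $-0.28\nu\le\kappa\le0.35\nu$ for every eigenstate, so the shift is to the *blue* for incompressible, compressible and crystalline states alike. The shifts at $\nu$ and $1-\nu$ obey a parameter-free relation. At $\nu=1$ most of the band is shown to belong to a blue-shifted hybrid of the $2p^+$ exciton and a magnetoplasmon.

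---

Charged excitons $X^-$ in quantum wells [1] link few-body physics to that of the two-dimensional (2D) electron gas. In strong magnetic fields this link is hard to examine by *interband* optics. For coplanar electrons and holes in the lowest Landau level (LL), a hidden symmetry makes the bright exciton energy independent of the filling factor $\nu$ and of all electron correlations [2,3]. *Internal* transitions in the far infrared (FIR) are not protected in this way.

Nickel *et al.* [4] found that the singlet-like and triplet-like internal transitions of $X^-$ [5] move to higher energies as electrons are added. They attributed this to magnetoplasmons bound to the mobile valence hole. The supporting calculations [4,6] are numerical and treat the triplet channel at $\nu=1$ and $2$, where only three particles are active. The shift plotted in Ref. [4], however, belongs to the singlet-like line, and the measurements extend to partially filled levels. Fixed donors have been studied at integer filling [7] and, by exact diagonalization, at fractional filling [8]. To our knowledge there is no exact result for a mobile hole in a correlated liquid.

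Here we use the same strictly 2D, high-field model and treat an exciton whose electron spin is opposite to that of the liquid. This is the counterpart of the singlet-like line. We (1) obtain the centroid of the hole-induced band exactly for all $0<\nu\le1$, (2) prove that it is blue-shifted for *every* state of the liquid, and (3) show that at $\nu=1$ the band is concentrated around the shifted position. The use of frequency moments follows the single-mode theory of quantum Hall liquids [9] and the memory-function approach to conductivity [10].

Lengths are in units of $l_B$ and energies in units of $e^2/\epsilon l_B$, so that $E_0=\sqrt{\pi/2}$. We write $\int_q=\int d^2q/(2\pi)^2$ and define

$$
u(q)=\frac{2\pi}{q}e^{-q^2/2},\qquad d(q)=\frac{q^2}{2}u(q).
$$

Their Fourier transforms are $U(r)$ and $\Delta(r)$, with $U(0)=E_0$ and $\Delta(0)=E_0/2$. For guiding centers $\mathbf R_i$ let $U_{ij}=\int_q u(q)e^{i\mathbf q\cdot(\mathbf R_i-\mathbf R_j)}$, and define $\Delta_{ij}$ likewise with $d$. The lowest-LL Hamiltonian of the electrons and one hole $h$ is $H_0=\sum_{i<j}U_{ij}-\sum_jU_{jh}$. We work on a torus with $N_\phi\to\infty$ flux quanta and a uniform background [11].

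Let $\Phi$ be an eigenstate of $H_0$ with energy $E$. A final state of the FIR transition has components $\psi_j$, where $j$ labels the electron that carries the cyclotron quantum. Exciting an electron multiplies its form factor by $1-q^2/2$. Transferring the quantum between two electrons has amplitude $d(q)$. The excitation energy, counted from the cyclotron energy $\hbar\omega_{\rm ce}$, is therefore the operator

$$
(\mathcal L\psi)_j=(H_0-E+D_j)\psi_j-\sum_{i\ne j}\Delta_{ij}(\psi_j-\psi_i),\qquad D_j\equiv\Delta_{jh}. \tag{1}
$$

The photon creates the vector with all $\psi_j=\Phi$. Its spectral measure $S(\omega)$ under $\mathcal L$ is the absorption spectrum. Without the hole this vector is annihilated by $\mathcal L$, which is Kohn's theorem [12]. With the hole it is mapped to $\chi=(D_j\Phi)_j$, a cyclotron excitation localized at the hole.

The *hole-induced band* is the spectral measure of $\chi$, namely $\omega^2S(\omega)$. Its centroid is

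$$
\Omega=M_3/M_2,\qquad M_n=\int\omega^nS(\omega)\,d\omega .
$$

The weight $\omega^2$ removes the macroscopic Kohn line, and $\Omega$ is also the centroid of the dissipative dynamical resistivity [13]. For an isolated exciton $\Omega=E_0/2$.

Now let $\Psi$ be any lowest-LL eigenstate of $N=\nu N_\phi$ spin-up electrons. Let $\Phi$ be the state made from it by interband absorption of a zero-momentum exciton with a spin-down electron. Our main result is

$$
\boxed{\;\delta\Omega\equiv\Omega-\frac{E_0}{2}=\frac{c\,\nu+\kappa[\Psi]}{\pi+\nu},\qquad c=1.0005,\qquad -0.28\,\nu\le\kappa\le0.35\,\nu .\;} \tag{2}
$$

Both $c$ and $\kappa$ are given explicitly below. For the filled level, $\kappa=\kappa_1=-0.0971$ and $\delta\Omega=0.174E_0$. If $\bar\Psi$ is the particle-hole conjugate of $\Psi$, then

$$
(\pi+\nu)\,\delta\Omega[\Psi]-(\pi+1-\nu)\,\delta\Omega[\bar\Psi]=(c+\kappa_1)(2\nu-1). \tag{3}
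$$

The moments are linear in the density matrix, so Eq. (2) also holds for thermal mixtures of the states $\Psi$.

To derive Eq. (2), note that Eq. (1) gives, for *any* eigenstate $\Phi$, $M_2=\sum_j\langle D_j^2\rangle$ and

$$
M_3=\sum_j\langle D_j^3\rangle+\frac12\sum_{i\ne j}\big\langle[D_j,[U_{ij}-U_{ih},D_j]]\big\rangle-\sum_{i<j}\big\langle(D_i-D_j)\Delta_{ij}(D_i-D_j)\big\rangle . \tag{4}
$$

We used $\langle D_j(H_0-E)D_j\rangle=\frac12\langle[D_j,[H_0,D_j]]\rangle$. We also used the fact that the operators $\mathcal E_q=e^{i\mathbf q\cdot(\mathbf R_j-\mathbf R_h)}$ commute with one another, because electron and hole have opposite charges.

Label the electron of the exciton by $0$. Its spin distinguishes it from the others, so in Eq. (4) we may take $\Phi=\varphi\otimes\Psi$. The exciton state obeys $e^{i\mathbf q\cdot\mathbf R_0}\varphi=e^{i\mathbf q\cdot\mathbf R_h}\varphi$. Hence $U_{i0}\Phi=U_{ih}\Phi$, and $\Phi$ is an exact eigenstate [2]. In addition,

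$$
D_0\Phi=\tfrac12E_0\Phi,\qquad \Delta_{j0}\Phi=D_j\Phi .
$$

Every remaining term can be averaged over one uniformly distributed particle, with $\langle e^{i\mathbf p\cdot\mathbf R}\rangle=2\pi\delta(\mathbf p)/N_\phi$. If the term does not involve electron $0$, that particle is the hole. If it involves $0$, $h$ and one other electron $j$, its expectation in $\varphi$ commutes with all magnetic translations of $j$. It is then a number and equals its average over $j$.

The averages produce the functions

$$
G(k)=\frac1{2\pi}\int_q d(q)^2\cos(\mathbf q\wedge\mathbf k)=\frac18\Big(1-\frac{k^2}4\Big)e^{-k^2/4},
$$

$$
C(k)=\frac1{2\pi}\int_q d(q)\,d(|\mathbf q+\mathbf k|),\qquad
J(k)=\frac1{2\pi}\int_q d(q)\,d(|\mathbf q+\mathbf k|)\cos(\mathbf q\wedge\mathbf k),
$$

and their combination

$$
Z(k)=\frac18-G-C+J=\frac1{4\pi}\int_q\big[d(|\mathbf q+\mathbf k|)-d(q)\big]^2\big[1-\cos(\mathbf q\wedge\mathbf k)\big]\ge0 . \tag{5}
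$$

Indeed, let $X$ be $e^{i\mathbf k\cdot(\mathbf R_i-\mathbf R_j)}$ or $e^{i\mathbf k\cdot(\mathbf R_i-\mathbf R_h)}$. Then $\mathcal E_qX=e^{\pm i\mathbf q\wedge\mathbf k}X\mathcal E_q$, and

$$
\tfrac12[D_j,[X,D_j]]=\int_q\int_{q'}d(q)d(q')\Big(\mathcal E_qX\mathcal E_{q'}-\tfrac12\{\mathcal E_{q+q'},X\}\Big).
$$

If $X$ does not contain the averaged particle, the average sets $\mathbf q'=-\mathbf q$ and gives the factor $(G-\frac18)/N_\phi$. Otherwise it sets $\mathbf q+\mathbf q'=\pm\mathbf k$ and gives $(J-C)/N_\phi$. In both cases the factor multiplies the relative plane wave of the two remaining particles.

It follows that $M_2=E_0^2/4+\nu/8=(\pi+\nu)/8$. The three sums in Eq. (4) contribute as follows.

(i) The first gives $E_0^3/8+\nu\int_k dC$.

(ii) The double commutator vanishes for $j=0$, because $\Phi$ is an eigenvector of $D_0$. For $i=0$ it gives $\nu\zeta$, where $\zeta=\int_kuZ$. For two electrons of the liquid it gives the pair kernel $-uZ$.

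(iii) The pairs $(0,j)$ in the last sum give $\nu(E_0/8-\int_k dJ)$, since $d(0)=0$. For two electrons of the liquid, the terms $D_j\Delta_{ij}D_j$ and $D_i\Delta_{ij}D_j$ give, respectively, the kernels

$$
t'(k)=-d(k)G(k),\qquad t''(k)=\frac1{2\pi}\int_q d(q)^2\,d(|\mathbf k-\mathbf q|).
$$

For a pair kernel $p$ define $K[p]=N_\phi^{-1}\sum_{i\ne j}\int_kp(k)\langle e^{i\mathbf k\cdot(\mathbf R_i-\mathbf R_j)}\rangle_\Psi$. Collecting terms gives the equality in Eq. (2), with

$$
c=\frac{E_0}{2}+8\zeta+8\int_kd\,(C-J),\qquad \kappa=8K[w],\qquad w=-uZ+t'+t''. \tag{6}
$$

Thus the liquid enters only through its static structure factor.

To evaluate the constants, put $e_m(q)=L_m(q^2)e^{-q^2/2}$, $\alpha_m=(-\frac12)_m/m!$ and $\beta_m=(\frac12)_m/m!$. Here $L_m$ is a Laguerre polynomial and $(x)_m$ is the rising factorial. We have $d=\frac12\pi^{3/2}\sum_m\alpha_me_m$ and

$$
\int_qe_m(q)\,e_n(|\mathbf q+\mathbf k|)\,e^{i\mathbf q\wedge\mathbf k}=\frac{\delta_{mn}}{4\pi}e_m(k), \tag{7}
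$$

so that $J=\frac{\pi}{32}\sum_m\alpha_m^2e_m$. Using $\int_kue_m=\frac{\sqrt\pi}2\beta_m$ and $\int_kde_m=\frac{\sqrt\pi}8\alpha_m$, we find

$$
\int_kuJ=\frac{\pi^{3/2}}{64}\sum_m\alpha_m^2\beta_m=0.098573,\qquad
\int_kdJ=\frac{\pi^{3/2}}{256}\sum_m\alpha_m^3=0.018982 .
$$

The integrals with $C$ reduce to cubic lattice constants [14] and equal $\int_kuC=0.133920$ and $\int_kdC=0.050995$. Finally, $\int_ku(\frac18-G)=\frac18(E_0-\frac56\sqrt{\pi/3})=0.050068$. Hence $\zeta=0.01472$ and $c=1.0005$.

The bounds on $\kappa$ follow from Fermi statistics. Let $n_b$ be the occupation of the orbital $b$ centered at a point $\mathbf r$. Let $\Pi_m$ annihilate a pair with odd relative angular momentum $m$ whose center of mass is in the Gaussian orbital at $\mathbf r$. Averages below include an average over $\mathbf r$. The pair amplitudes $g_m=\langle\Pi_m^\dagger\Pi_m\rangle$ equal $1$ in a filled level. In terms of Haldane pseudopotentials [15],

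$$
K[p]=4\sum_{m\ \rm odd}p_mg_m,\qquad p_m=\int_kp\,e_m .
$$

We need three inequalities:

$$
\langle n_0n_b\rangle=2^{1-b}\sum_{m\ \rm odd}\binom bm g_m\le\nu\quad(b\ge1), \tag{8}
$$

$$
0\le g_m\le\tfrac12(m+1)\nu, \tag{9}
$$

$$
K[p]\ge-\nu\int_kp\quad\text{if }p(k)\ge0 . \tag{10}
$$

Equation (8) follows from expanding the pair state $(0,b)$ in relative and center-of-mass states, together with $n_0n_b\le n_0$. In particular $g_1\le\nu$. For Eq. (9), $\Pi_m$ is a normalized combination of the $(m+1)/2$ pair annihilators for the orbitals $(b,m-b)$, and the Cauchy–Schwarz inequality applies. Equation (10) expresses the positivity of the structure factor.

The real-space form of $t''$ is $\Delta(r)G(r)$. The Laguerre generating function and the transform $\int_0^\infty e^{-sx}\Delta(\sqrt{2x})\,dx=\frac12E_0s^{1/2}(1+s)^{-3/2}$ then give

$$
\sum_mt'_mz^m=-\frac{\sqrt\pi}{16}\frac{(1-z)^{1/2}(7+z)}{(5-z)^{5/2}},\qquad
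\sum_mt''_mz^m=\frac{E_0}8\frac{13-2z+z^2}{(3-z)^{1/2}(5+z)^{5/2}}. \tag{11}
$$

The first odd coefficients are

| $m$ | 1 | 3 | 5 |
|---|---|---|---|
| $t'_m$ | $-0.001982$ | $0.002616$ | $0.001147$ |
| $t''_m$ | $-0.010247$ | $-0.001656$ | $-0.000133$ |

For higher $m$ we use an elementary fact. If all $\eta_n\ge0$ and $\eta_m\le\eta_{m-1}/2$, the $m$th coefficient of $-(1-z)^{1/2}\sum_n\eta_nz^n$ satisfies

$$
\sum_{n<m}|\alpha_{m-n}|\eta_n-\eta_m\ \ge\ |\alpha_m|\sum_{n\le m-2}\eta_n . \tag{12}
$$

The coefficients of $(7+z)(5-z)^{-5/2}$ meet this condition for $m\ge2$, and the first four sum to $0.246$. Thus $t'_m\ge0.027|\alpha_m|$ for $m\ge5$.

The coefficients of $(1-z/3)^{-1/2}$ are at most $3^{-n}$. Taking absolute values in the other factors of Eq. (11) gives $|t''_m|\le0.45\times3^{-m}$. Since $|\alpha_7|>0.016$ and $3^m|\alpha_m|$ increases, $t_m\equiv t'_m+t''_m$ is positive for $m\ge7$. By the table it is positive for $m=3,5$ as well. Therefore $K[t'+t'']\ge4t_1g_1$, with $4t_1=-0.04892$.

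For the lower bound it remains to control $Z$. In Eq. (5), replace the difference of the lengths of the vectors $\pi\mathbf qe^{-q^2/2}$ by the length of their difference. This increases the integrand and makes the integral Gaussian. With $s=k^2/4$ and $\theta=1-e^{-s}$,

$$
8Z\le\theta^2+2s\,\theta(1-\theta)\le1.48\,s^{3/2}.
$$

The last step uses $\theta\le s$, $\theta^2\le s/2$ and $\theta(1-\theta)\le0.385\sqrt\theta$. Hence $uZ\le0.024\,p$, where $p=2\pi k^2e^{-k^2/2}$. This kernel has $K[p]=-2g_1$ and $\int_kp=2$. Applying Eq. (10) to $0.024\,p-uZ$ gives

$$
K[w]\ge(\zeta-0.048)\nu+(0.048+4t_1)g_1\ge(\zeta+4t_1)\nu .
$$

The second step holds because the coefficient of $g_1$ is negative and $g_1\le\nu$. Thus $\kappa\ge-0.274\,\nu$.

For the upper bound, Eq. (10) gives $K[-uZ]\le\zeta\nu$. The kernel $t'$ is the lowest-LL projection of an ordinary radial potential. Such a potential is diagonal in the orbitals centered on one of the two electrons. Therefore $K[t']=\sum_{b\ge1}v_b\langle n_0n_b\rangle$, where $v_b=\int_kt'(k)L_b(k^2/2)$ and

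$$
\sum_bv_bz^b=-\frac{\sqrt\pi}{16}\frac{(1-z)^{1/2}(3+z)}{(3-z)^{5/2}}.
$$

The values $v_1,\dots,v_5$ are $-0.014213$, $-0.001184$, $0.003948$, $0.004639$ and $0.003882$. Equation (12) shows that $v_b>0$ for $b\ge4$. Setting $z=1$ gives $\sum_{b\ge6}v_b=0.02425$, so the terms $b\ge6$ contribute at most $0.02425\,\nu$.

Next express the terms $b\le5$ through Eq. (8) and add the terms $m\le5$ of $K[t'']$. The coefficients of $g_1$, $g_3$ and $g_5$ become $-0.0499$, $-0.0009$ and $-0.0003$, so these terms can be dropped. By Eq. (9), the terms $m\ge7$ of $K[t'']$ contribute at most $0.0039\,\nu$. Altogether $K[w]\le0.043\,\nu$, which completes the proof of Eq. (2).

In a filled level $K[-uZ]=\zeta$. Evaluating Eq. (11) at $z=\pm1$ gives $4\sum_{\rm odd}t_m=-0.02686$, and hence $\kappa_1=-0.0971$. Particle-hole conjugation sends $g_m$ to $1-2\nu+g_m$, as one sees by averaging $[\Pi_m,\Pi_m^\dagger]$. This proves Eq. (3).

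Equation (3) sharpens the bounds above half filling, and the uncertainty vanishes at both $\nu=0$ and $\nu=1$. For example, $\delta\Omega/E_0$ lies between $0.055$ and $0.104$ at $\nu=1/3$, and between $0.113$ and $0.158$ at $\nu=2/3$, whatever the correlations.

A centroid weighted by $\omega^2$ can also be raised by broadening alone. At $\nu=1$ we can show that the band really moves. In the rest of this argument energies are in units of $E_0$.

Conservation of spin and momentum leaves two kinds of final states. One is the $2p^+$ exciton $|X_{10}\rangle$, with energy $1/2$. The other is a magnetoplasmon of momentum $\mathbf q$ together with a $1s$ exciton of momentum $-\mathbf q$. The known dispersions [2,16] add up to $\frac32-P(q)+\Lambda(q)$, where

$$
P=(2U-\Delta)/E_0,\qquad \Lambda=d/(2\pi E_0).
$$

The two pairs scatter with an amplitude given by the product of their charge form factors,

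$$
E_0^{-1}u(k)\big[(1-k^2/2)e^{i\vartheta/2}-e^{-i\vartheta/2}\big]\big[e^{i\vartheta/2}-e^{-i\vartheta/2}\big],\qquad\vartheta=\mathbf q\wedge\mathbf k .
$$

Only radial functions of $\mathbf q$ are excited. The $e_m(q)$ form an orthonormal basis of these for the measure $d(q^2)$.

The attractive terms act as multiplication by $-P$ after a Fourier transformation, which sends $e_m$ to $(-1)^me_m$. The repulsive terms are diagonal by Eq. (7). The transfer term of Eq. (1) couples $|X_{10}\rangle$ to the function $d(q)$. The four-particle problem thus reduces exactly to

$$
\mathcal L_{mn}=\Big(\frac32+\frac{8\beta_m-\alpha_m}{4\sqrt2}\Big)\delta_{mn}-\big[1+(-1)^{m+n}\big]P_{mn}+\Lambda_{mn},\qquad
\langle e_m|\mathcal L|X_{10}\rangle=\frac{\alpha_m}4, \tag{13}
$$

with $\chi=\frac12|X_{10}\rangle+\frac14\sum_m\alpha_me_m$. The matrix elements we need follow from

$$
\sum_mP_{m0}z^m=\frac{(2/3)^{3/2}(5/2-z)}{(1-z/3)^{3/2}},\qquad
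\sum_m\Lambda_{m0}z^m=\frac{3^{-3/2}(1-z)^{1/2}}{(1-z/3)^{3/2}},
$$

and from $Y_{m1}=(m+1)Y_{m+1,0}-2mY_{m0}+mY_{m-1,0}$ for $Y=P,\Lambda$. In particular $\mathcal L_{00}=0.20823$, $\mathcal L_{11}=0.20111$ and $\mathcal L_{01}=0$.

Take the first three terms of $\chi$,

$$
T=\tfrac12|X_{10}\rangle+\tfrac14e_0-\tfrac18e_1 .
$$

Since $\|T\|^2=21/64$ and $\|\chi\|^2=\frac14+\frac1{4\pi}$, the angle between $T$ and $\chi$ is below $0.0665$. The components of $(\mathcal L-0.674)T$ along $X_{10},e_0,e_1,e_2,e_3$ are

$$
-0.0089,\quad 0.0086,\quad -0.0034,\quad -0.0347,\quad -0.0036 .
$$

The components with $m\ge4$ have two parts. The first comes from

$$
y=\tfrac18\sum_m\alpha_me_m+\Lambda\big(\tfrac14e_0-\tfrac18e_1\big)=\frac{qe^{-q^2/2}}{4\sqrt\pi}+\frac{q(1+q^2)e^{-q^2}}{8\sqrt{2\pi}} .
$$

This function has $\|y\|^2=0.037280$, and its first four components are $0.173113$, $-0.078538$, $-0.028990$ and $-0.014050$. By Parseval's identity the rest has norm below $0.0104$.

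The second part is $-P_{m0}/2$ for even $m$ and $P_{m1}/4$ for odd $m$. It begins $0.0014$, $-0.0009$, $0.0003$, $-0.0004$, decays geometrically, and has norm below $0.002$. Therefore

$$
\|(\mathcal L-0.674)T\|<0.069\,\|T\| . \tag{14}
$$

By the spectral theorem, the angle between $T$ and the spectral subspace $|\omega-0.674|<0.174$ is below $\arcsin(0.069/0.174)<0.408$. Adding the angle to $\chi$ gives less than $0.475$. Hence *at least 79% of the hole-induced band lies in $0.5E_0<\omega<0.85E_0$*, above the line of the isolated exciton. The state $T$ carries 99.5% of the norm squared of $\chi$, and its rms distance from $0.674E_0$ is less than 40% of the shift. It consists of about three parts $2p^+$ exciton and one part magnetoplasmon bound to the recoiling exciton.

Equation (4) also gives closed forms for the cases computed in Refs. [4,6], a bare hole in $\nu=1$ or $2$ filled levels. In the original units, $M_2=\nu/8$ and

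$$
M_3=\nu\Big(\int_kdC+\frac{\kappa_1}8\Big)+\nu(\nu-1)\frac{w(0)}{2\pi},\qquad \frac{w(0)}{2\pi}=\frac{E_0}{24\sqrt3}.
$$

The last term comes from pairs of opposite spin. Thus $\Omega=[0.248+(\nu-1)/(3\sqrt3)]E_0$. The peaks found numerically are shifted from the isolated triplet line by $0.28E_0$ and $0.49E_0$ [6], so they lie somewhat above these centroids. Their separation, $0.21E_0$, is close to the exact centroid increment $0.192E_0$.

These results have definite limits. They neglect well width and LL mixing, as does the many-body theory of Ref. [4]. Equation (2) concerns the bright states prepared by resonant absorption, which need not be the lowest states containing a hole [3]. For $\nu<1$ it fixes the centroid and not the peak position or the line shape. For an exciton with the same spin as the liquid, and for $1<\nu<2$, Eq. (4) remains exact, but it involves three-electron correlations that we have not bounded.

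We conclude that the blue shift of the internal transition is an exact property of a bright exciton of opposite spin in *any* polarized lowest-LL liquid. While the interband line stays fixed, the hole-induced FIR band moves up by an amount set mainly by $\nu$. The remainder, $\kappa$, directly measures the pair correlations of the liquid.

---

**References and notes**

[1] K. Kheng *et al.*, Phys. Rev. Lett. **71**, 1752 (1993).

[2] I. V. Lerner and Yu. E. Lozovik, Sov. Phys. JETP **53**, 763 (1981); A. H. MacDonald and E. H. Rezayi, Phys. Rev. B **42**, 3224 (1990); A. B. Dzyubenko and Yu. E. Lozovik, J. Phys. A **24**, 415 (1991).

[3] T. Graß, O. Cotlet, A. İmamoğlu, and M. Hafezi, arXiv:2001.10807.

[4] H. A. Nickel, T. M. Yeo, A. B. Dzyubenko, B. D. McCombe, A. Petrou, A. Yu. Sivachenko, W. Schaff, and V. Umansky, Phys. Rev. Lett. **88**, 056801 (2002); cond-mat/0108340.

[5] A. B. Dzyubenko and A. Yu. Sivachenko, Phys. Rev. Lett. **84**, 4429 (2000).

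[6] H. A. Nickel *et al.*, cond-mat/0106277; A. B. Dzyubenko *et al.*, Phys. Status Solidi B **227**, 365 (2001).

[7] J.-P. Cheng, Y. J. Wang, B. D. McCombe, and W. Schaff, Phys. Rev. Lett. **70**, 489 (1993); A. B. Dzyubenko and Yu. E. Lozovik, JETP **77**, 617 (1993); P. Hawrylak, Phys. Rev. Lett. **72**, 2943 (1994).

[8] Z. X. Jiang, B. D. McCombe, and P. Hawrylak, Phys. Rev. Lett. **81**, 3499 (1998).

[9] A. H. MacDonald, H. C. A. Oji, and S. M. Girvin, Phys. Rev. Lett. **55**, 2208 (1985); S. M. Girvin, A. H. MacDonald, and P. M. Platzman, Phys. Rev. B **33**, 2481 (1986).

[10] W. Götze and P. Wölfle, Phys. Rev. B **6**, 1226 (1972).

[11] Hole cyclotron excitations are assumed to be off resonance with $\hbar\omega_{\rm ce}$. On a torus of fixed shape the momentum integrals are sums, with $u(0)$ omitted. The summands defining $G$, $C$, $J$ and $t''$ have Gaussian decay and at worst conical points. By Poisson summation they differ from the integrals by $O(N_\phi^{-3/2})$, which changes $M_3$ by $O(N_\phi^{-1/2})$ for any $\Psi$. The pair kernels decay at least as $r^{-3}$ and the density is bounded, so the sums over $m$ and $b$ converge uniformly in $N_\phi$. All statements hold up to terms that vanish as $N_\phi\to\infty$.

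[12] W. Kohn, Phys. Rev. **123**, 1242 (1961).

[13] Write $\int S(\omega)\,d\omega/(z-\omega)=M_0/[z-\Sigma(z)]$, where $M_0=N+1$. Expansion at large $z$ shows that the spectral density of $M_0\Sigma$ has weight $M_2+O(1/N)$ and first moment $M_3+O(1/N)$.

[14] Put $x=r^2/2$ and $f=e^{-x/2}I_0(x/2)$, so that $xf''+(1+x)f'+f/2=0$. Then $U=E_0f$ and $\Delta=E_0\tilde f$, with $\tilde f=-(xf')'=xf'+f/2$. Denote $\int_0^\infty dx$ by square brackets.

We use three simple-cubic lattice integrals from G. N. Watson, Q. J. Math. **10**, 266 (1939), and M. L. Glasser and J. Boersma, J. Phys. A **33**, 5017 (2000). The integrals of $e^{-3t}I_0^3$, $e^{-3t}I_0^2I_1$ and $e^{-3t}I_0I_1^2$ over $t>0$ equal $\gamma_0$, $\gamma_0-\frac13$ and $\gamma_0-\gamma_1$, where

$$
\gamma_0=0.505462,\qquad \gamma_1=\frac{7\gamma_0}{12}+\frac1{2\pi^2\gamma_0}=0.395079 .
$$

Hence $[f^3]=2\gamma_0$ and $[ff'^2]=\frac13-\frac12\gamma_1$. Integrating the derivatives of $xf^3$, $xf^2f'$, $xff'^2$, $x^2f'^3$, $x^2ff'^2$ and $x^3f'^3$ gives, in turn,

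$$
[xf^2f']=-\tfrac23\gamma_0,\qquad [xff'^2]=\tfrac16\gamma_0,\qquad [xf'^3]=\tfrac13\gamma_0-\tfrac12\gamma_1,
$$

$$
[x^2f'^3]=\tfrac16\gamma_1-\tfrac7{36}\gamma_0,\qquad [x^2ff'^2]=\tfrac{17}{72}\gamma_0+\tfrac1{12}\gamma_1,\qquad [x^2f'^2\tilde f]=0 .
$$

Therefore

$$
\int_kuC=E_0^3[f\tilde f^2]=\frac{E_0^3(5\gamma_0+6\gamma_1)}{72},\qquad \int_kdC=E_0^3[\tilde f^3]=\frac{E_0^3(6\gamma_1-\gamma_0)}{72}.
$$

[15] F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983).

[16] Yu. A. Bychkov, S. V. Iordanskii, and G. M. Eliashberg, JETP Lett. **33**, 143 (1981); C. Kallin and B. I. Halperin, Phys. Rev. B **30**, 5655 (1984). In units of $e^2/\epsilon l_B$, the $\nu=1$ magnetoplasmon lies $E_0/2-U(q)+\Delta(q)+d(q)/2\pi$ above $\hbar\omega_{\rm ce}$, and the recoil energy of the $1s$ exciton is $E_0-U(q)$.
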